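\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\FM{{\mathbb{F}}}
\def\KM{{\mathbb{K}}}
\def\AM{{\mathbb{A}}}
\def\PM{{\mathbb{P}}}
\def\QM{{\mathbb{Q}}}
\def\ZM{{\mathbb{Z}}}
\def\BC{{\mathcal{B}}}
\def\OC{{\mathcal{O}}}
\def\PC{{\mathcal{P}}}
\def\kb{{\breve{k}}}
\def\fin{~$\scriptstyle \blacksquare$}
\def\pf{\noindent{\sc Proof}~- }

\begin{document}

\baselineskip=16pt
\title[Representability of $p$-adic Deligne-Lusztig spaces]
{Representability of $p$-adic Deligne-Lusztig spaces
for minimal length elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_w(b)$ be a non-empty $p$-adic Deligne-Lusztig space, with $b$ basic
and $w$ of minimal length in its twisted class. It is known to be an
ind-scheme, and to be a scheme if $w$ is a Coxeter element. We show that it
is never a scheme unless $w$ is a Coxeter element of a parabolic subgroup.
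This completes the determination of the elliptic elements $w$ for which
$X_w(b)$ is a scheme, for all unramified groups and all basic $b$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a non-archimedean local field with uniformizer $\varpi$ and
residue field $\FM_q$, and let $\FM$ be an algebraic closure of $\FM_q$.
For a perfect $\FM$-algebra $R$, put $\KM(R)=W(R)\otimes_{W(\FM_q)}k$ if
$k$ has characteristic $0$, and $\KM(R)=R(\!(\varpi)\!)$ otherwise. The
$q$-th power map of $R$ induces an automorphism $\sigma$ of $\KM(R)$. We
write $\kb=\KM(\FM)$.

Let $G$ be an unramified connected reductive group over $k$, with a maximal
torus and a Borel subgroup $T\subset B$ defined over $k$. Then $\sigma$ acts
on the Weyl group $W$ and on its set $S$ of simple reflections. Let
$\BC=G/B$ be the flag variety over $\kb$, and let
$\OC(w)\subset\BC\times\BC$ be the $G$-orbit of $(B,\dot wB)$.

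For $w\in W$ and $b\in G(\kb)$, the {\it $p$-adic Deligne-Lusztig space}
$X_w(b)$ of Ivanov \cite{Iv1} is the functor on perfect $\FM$-algebras
$$X_w(b)(R)=\{x\in\BC(\KM(R))~|~(x,b\sigma(x))\in\OC(w)(\KM(R))\}.$$
It gives a geometric meaning to a construction proposed by Lusztig
\cite{Lu2} in order to obtain supercuspidal representations. The case
relevant to that purpose is the one where $b$ is basic, so that it defines an
inner form of $G$, and $w$ is elliptic, so that it defines an unramified
elliptic torus. The first question about $X_w(b)$ is whether it is a scheme.

\medskip

We fix some terminology. The {\it $\sigma$-class} of $w$ consists of the
elements $x^{-1}w\sigma(x)$, with $x\in W$. Let $I(w)$ be the smallest
$\sigma$-stable subset $I$ of $S$ such that $w$ lies in the parabolic
subgroup $W_I$. The element $w$ is {\it elliptic} if $I(w')=S$ for all $w'$
in its $\sigma$-class. It is {\it of Coxeter type} if its length $\ell(w)$ is
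the number of $\sigma$-orbits in $I(w)$. In this case, it is also called a
{\it $\sigma$-Coxeter element} of $W_{I(w)}$.

Ivanov \cite{Iv1} showed that $X_w(b)$ is an ind-scheme when $w$ has minimal
length in its $\sigma$-class. He also showed that it is not a scheme when $w$
does not have minimal length, provided that the spaces attached to the
minimal length elements of the class are non-empty. When $w$ is a
$\sigma$-Coxeter element of $W$ and $b$ is basic, $X_w(b)$ is a scheme: it is
a disjoint union of translates of an affine scheme attached to a parahoric
subgroup. After the work of Boyarchenko \cite{Bo} and Chan-Ivanov \cite{CI}
on inner forms of $GL_n$, this was proved by Ivanov \cite{Iv2} for classical
groups and by Nie \cite{Nie} in general.

These results leave open the elements of minimal length which are not of
Coxeter type. Such elements exist in every irreducible type except split type
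$A$. For an elliptic torus which is not a Coxeter torus, they are the only
candidates for giving a scheme. We show that none of them does.

\bigskip

\noindent{\bf Theorem A.}
{\it Let $b$ be basic. Let $w\in W$ be of minimal length in its
$\sigma$-class and not of Coxeter type. If $X_w(b)$ is non-empty, then it
is not representable by a scheme.}

\bigskip

Together with the results just recalled, this gives a complete answer in the
elliptic case.

\bigskip

\noindent{\bf Corollary.}
{\it Let $b$ be basic and let $w$ be elliptic. Then $X_w(b)$ is a scheme if
and only if $w$ is a $\sigma$-Coxeter element of $W$.}

\bigskip

In particular, the decomposition into parahoric pieces does not extend to any
other unramified elliptic torus, whichever Borel subgroup containing it is
chosen.

Theorem A will be deduced from a criterion which makes no assumption on the
minimality of $w$ or on the Newton point of $b$. For a $\sigma$-stable subset
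$J$ of $S$, let $M_J\supset T$ be the corresponding Levi subgroup. We call a
reduced expression $s_1\cdots s_r$ {\it $J$-admissible} if there are indices
$i<j$ such that
\begin{itemize}
\item[(a)] $s_i=s_j$, this reflection $s$ is not in $J$, and $s_l\neq s$ for
$i<l<j$;
\item[(b)] every $\sigma$-orbit in $J$ contains a letter $s_l$ such that
$l<i$, or $l>j$, or $s_ls=ss_l$.
\end{itemize}

\bigskip

\noindent{\bf Theorem B.}
{\it Let $J$ be a $\sigma$-stable subset of $S$ and let $b\in M_J(\kb)$. If
$w$ has a $J$-admissible reduced expression, then $X_w(b)$ is not
representable by a scheme.}

\bigskip

Theorem B is proved uniformly. We construct an affine line in a Bruhat cell
and pull back its loop space by the Lang map of a unipotent group. This
produces a point of $X_w(b)$ whose generizations have poles of arbitrarily
large order, which cannot happen in a scheme. The passage to Theorem A is a
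combinatorial argument on minimal length elements, in which the Dynkin
diagrams are examined one by one.

\medskip

The criterion is simplest for $J=\emptyset$: if $b\in T(\kb)$ and some
reduced expression of $w$ repeats a letter, then $X_w(b)$ is not a scheme.
For example, let $G=Sp_4$ and $S=\{s,t\}$. The element $w=stst$ is alone in
its class, and $X_w(1)$ is an ind-scheme which is not a scheme. For non-basic
$b$, Theorem B applies to many pairs $(w,b)$, but we do not obtain a full
classification.

\section{Preliminaries}

\noindent{\bf Notation.}
Let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$. For
$s\in S$, let $\alpha_s$ be the simple root, let $y_s:\mathbb{G}_a\to U^-$
parametrize the root subgroup of $-\alpha_s$, and let $\dot s$ be a
representative of $s$ coming from the associated $SL_2$. For $J\subset S$
stable under $\sigma$, put $B_J=B\cap M_J$, and let $N_J^+$ and $N_J^-$ be
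the unipotent radicals of the parabolic subgroups $BM_J$ and $U^-M_J$. If $R$
is a domain, $v$ denotes the $\varpi$-adic valuation of $\KM(R)$. Up to
isomorphism, $X_w(b)$ only depends on the $\sigma$-conjugacy class of $b$.

\bigskip

\noindent{\bf Cyclic shift.}
Suppose that $w=w_1w_2$ and $w'=w_2\sigma(w_1)$, with
$\ell(w)=\ell(w')=\ell(w_1)+\ell(w_2)$. We then say that $w'$ is a
{\it cyclic shift} of $w$. For $x\in X_w(b)(R)$, there is a unique $x'$ such
that $(x,x')\in\OC(w_1)$ and $(x',b\sigma(x))\in\OC(w_2)$, and it lies in
$X_{w'}(b)(R)$. Doing this twice gives $b\sigma$, which is bijective because
$R$ is perfect. Hence, as in \cite{Iv1},
$$X_w(b)\simeq X_{w'}(b).\leqno{\boldsymbol{(1)}}$$

\bigskip

\noindent{\bf The Lang map.}
The following lemma is standard.

\bigskip

\noindent{\bf Lemma 2.}
{\it Let $b\in M_J(\kb)$ and $N=N_J^\pm$, and put
$\varphi(n)=b\sigma(n)b^{-1}$. Let $R$ be a perfect $\FM$-algebra on which
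$x\mapsto x^q-x$ is surjective. Then $n\mapsto n^{-1}\varphi(n)$ is a
surjection of $N(\KM(R))$ onto itself. In particular, every element of
$N(\KM(R))\,b$ is $\sigma$-conjugate to $b$.}

\bigskip

\pf The group $N$ has a central filtration, stable under $M_J$ and $\sigma$,
whose quotients are vector groups with a linear action of $M_J$. By induction,
it suffices to show that $\varphi-1$ is surjective on $V\otimes_\kb\KM(R)$
for every isocrystal $(V,\varphi)$ over $\kb$. By the Dieudonn\'e-Manin
theorem, we may take $V$ simple. If its slope is non-zero, then $\varphi$ or
$\varphi^{-1}$ is topologically nilpotent, and $\varphi-1$ is inverted by a
geometric series. If the slope is zero, we have to solve $\sigma(x)-x=a$ in
$\KM(R)$, and this is done by successive approximation.\fin

\bigskip

\noindent{\bf Basic elements.}
We use the following facts from \cite{Ko} and \cite[\S 1]{RR}. The set of
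$\sigma$-conjugacy classes does not change if $\FM$ is replaced by a larger
algebraically closed field. Every class contains a basic element of some
$M_K$, that is, an element whose Newton point is central in $M_K$. The basic
classes of $M_K$ are classified by their Kottwitz invariant in
$\pi_1(M_K)_\sigma$.

Let $c$ be a $\sigma$-Coxeter element of $W_K$, let $\dot c$ be the
corresponding product of elements $\dot s$, and let $\mu\in X_*(T)$. The
Kottwitz invariant of $\varpi^\mu\dot c$ is the class of $\mu$, and its
Newton point is the average of $\mu$ under $c\sigma$. Since $c\sigma$ fixes
no non-zero vector in the span of the coroots of $M_K$, this Newton point is
the average of $\mu$ under the group generated by $W_K$ and $\sigma$.
Therefore
$$\text{\it the basic classes of $M_K$ are the classes of the elements
$\varpi^\mu\dot c$.}\leqno{\boldsymbol{(3)}}$$

\bigskip

\noindent{\bf Proposition 4.}
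{\it Let $w\in W$ and $I=I(w)$. Every element of $M_I(\kb)$ is
$\sigma$-conjugate under $M_I(\kb)$ to an element of $B_I\dot wB_I$.
Moreover, $X_w(b)$ is non-empty if and only if $b$ is $\sigma$-conjugate to
an element of $M_I(\kb)$.}

\bigskip

\pf For the first assertion, we may assume that $I=S$ and that the given
element $b$ is basic in $M_K$, for some $K$. Let $w=s_1\cdots s_r$ be a
reduced expression. Select in it one letter from each $\sigma$-orbit in $K$,
and let $c$ be the product of the selected letters, in order. By (3), we may
assume that $b=\varpi^\mu\dot c$.

The transformation $b\sigma$ fixes a point of the reduced apartment of $M_K$,
as its linear part has no eigenvalue $1$. Let $\PC\subset M_K(\kb)$ be the
parahoric subgroup of that point. By Lang's theorem for $\PC$, the open
neighbourhood $\PC b$ of $b$ lies in the $\sigma$-conjugacy class of $b$ in
$M_K(\kb)$.

Put $g_l=\dot s_l$ if the $l$-th letter is selected, and
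$g_l=y_{s_l}(\varpi^m)$ otherwise. Then $g=\varpi^\mu g_1\cdots g_r$ lies in
$B\dot wB$ and in $N_K^-M_K$. Its component in $M_K$ tends to $b$ as
$m\to\infty$. By Lemma 2, $g$ is $\sigma$-conjugate to $b$ for large $m$.

This also proves the ``if'' part of the second assertion. Conversely, a
non-empty $X_w(b)$ has a point over some algebraically closed field
$\FM'\supset\FM$. Over $\KM(\FM')$, the element $b$ is then
$\sigma$-conjugate into $B\dot wB\subset N_I^+M_I$, and hence into $M_I$ by
Lemma 2 applied with $\FM'$ in place of $\FM$. The same then holds over
$\kb$.\fin

\section{Proof of Theorem B}

Throughout this section, $R$ is the integral closure of the polynomial ring
$\FM[\lambda]$ in an algebraic closure $E$ of $\FM(\lambda)$. It is a perfect
domain on which $x\mapsto x^q-x$ is surjective. We fix a homomorphism of
$\FM$-algebras $\varepsilon:R\to\FM$ with $\varepsilon(\lambda)=0$, and we
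put $z_m=\varpi^{-m}[\lambda]\in\KM(R)$, where $[\lambda]$ is the
Teichm\"uller representative. Thus $v(z_m)=-m$ and $\varepsilon(z_m)=0$.

\bigskip

\noindent{\bf Bounded families.}
A sequence $(u_m)$ in $U^-(\KM(R))$ is {\it bounded} if $v(h(u_m))$ is
bounded below for every regular function $h$ on $U^-$. The next statement is
a form of the observation, used in \cite{Iv1} for elements of non-minimal
length, that the loop space of the affine line is an obstruction to
representability.

\bigskip

\noindent{\bf Proposition 5.}
{\it Let $(u_m)$ be a sequence in $U^-(\KM(R))$ such that
$u_mB\in X_w(b)(R)$ for all $m$, and such that $\varepsilon(u_m)$ does not
depend on $m$. If $X_w(b)$ is a scheme, then $(u_m)$ is bounded.}

\bigskip

\pf Choose an embedding of $\BC$ in a projective space $\PM^n$, with
coordinates $f_0,\dots,f_n$, such that the big cell $U^-B/B\simeq U^-$ is
defined by $f_0\neq0$. The functions $f_i/f_0$ generate the algebra of
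regular functions on $U^-$.

Let $\operatorname{Spec}A$ be an affine open neighbourhood in $X_w(b)$ of the
point $x=\varepsilon(u_m)B$. The tautological point of $\PM^n(\KM(A))$ is a
direct summand of rank one of $\KM(A)^{n+1}$, hence the image of an
idempotent matrix $(e_{ij})$. Choose $C$ such that all the $\varpi^Ce_{ij}$
are integral. Since $f_0(x)\neq0$, there is $j$ with $e_{0j}(x)\neq0$. Put
$C'=v(e_{0j}(x))$.

The morphism $\operatorname{Spec}R\to X_w(b)$ given by $u_mB$ sends the
generic point to a generization of $x$, which therefore lies in
$\operatorname{Spec}A$. Let $\eta_m:A\to E$ be the corresponding
homomorphism. A Teichm\"uller coefficient of $e_{0j}$ which does not vanish
at $x$ is not killed by $\eta_m$. Thus $v(\eta_m(e_{0j}))\le C'$, and
$$v\bigl((f_i/f_0)(u_m)\bigr)=v(\eta_m(e_{ij}))-v(\eta_m(e_{0j}))\ge-C-C'$$
for all $i$ and $m$.\fin

\bigskip

\noindent{\bf A line in a Bruhat cell.}
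Let now $J$, $b$ and $w=s_1\cdots s_r$ be as in Theorem B, and let $i$, $j$
and $s$ be as in the definition of admissibility. The line constructed below
lies in one of Deodhar's cells \cite{De}, written in the coordinates of Marsh
and Rietsch \cite{MR}.

\bigskip

\noindent{\bf Proposition 6.}
{\it After replacing $b$ by a $\sigma$-conjugate under $M_J(\kb)$, there is a
non-constant morphism $\gamma:\AM^1_\kb\to N_J^-$ such that
$z\mapsto\gamma(z)b$ factors through $B\dot wB$.}

\bigskip

\pf For $l\neq i,j$, choose $a_l\in\kb^\times$ and put $g_l=y_{s_l}(a_l)$.
Define
$$g(z)=g_1\cdots g_{i-1}\cdot\dot s\cdot g_{i+1}\cdots g_{j-1}\cdot
\bigl(\dot s^{-1}y_s(z)\bigr)\cdot g_{j+1}\cdots g_r.$$
The factor $\dot s^{-1}y_s(z)$ lies in $B\dot s^{-1}$ for every $z$,
including $z=0$. So the $l$-th factor lies in $B\dot s_lB$ for each $l$, and
$g$ is a morphism $\AM^1\to B\dot wB$.

For $i<l<j$, the element $\dot sg_l\dot s^{-1}$ belongs to the root subgroup
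of $-s(\alpha_{s_l})$. This root is negative because $s_l\neq s$, and it
equals $-\alpha_{s_l}$ if $s_l$ commutes with $s$. Otherwise it is not the
opposite of a simple root. In particular $g(z)=g'y_s(z)g''$, with $g'$ and
$g''$ in $U^-(\kb)$ independent of $z$. Since $s\notin J$, we have
$y_s(z)\in N_J^-$. Hence
$$g(z)=\gamma_0(z)\,u,$$
where $\gamma_0:\AM^1\to N_J^-$ is non-constant and
$u\in(U^-\cap M_J)(\kb)$ is independent of $z$.

For $t\in J$, let $\pi_t:U^-\to\mathbb{G}_a$ be the homomorphism which is
inverse to $y_t$ on its root subgroup and trivial on the other root
subgroups. Then $\pi_t(u)$ is a linear combination, with non-zero
coefficients, of those $a_l$ for which $s_l=t$ and either $l<i$, or $l>j$, or
$ts=st$. By condition (b), we can choose the $a_l$ so that every
$\sigma$-orbit in $J$ contains an element $t$ with $\pi_t(u)\neq0$.

Let $y\in W_J$ be such that $u\in B_J\dot yB_J$. Then $u$ lies in
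$U^-\cap BM_{I(y)}=U^-\cap M_{I(y)}$, so that $I(y)=J$. By Proposition 4, we
may assume that $b\in B_J\dot yB_J$. Write $b=\beta u\beta'$ with
$\beta,\beta'\in B_J(\kb)$, and put
$\gamma(z)=\beta\gamma_0(z)\beta^{-1}$. Then $\gamma$ takes its values in
$N_J^-$, and $\gamma(z)b=\beta g(z)\beta'$.\fin

\bigskip

\noindent{\bf Lifting the line.}
We now describe points of the big cell by means of the Lang map, as Lusztig
does for finite fields in \cite[\S 2]{Lu1}. Let $b$ and $\gamma$ be as in
Proposition 6, and put $\varphi(n)=b\sigma(n)b^{-1}$. By Lemma 2, there are
$n_0\in N_J^-(\kb)$ and, for $m\ge1$, elements $n_m\in N_J^-(\KM(R))$ with
$$n_0^{-1}\varphi(n_0)=\gamma(0)\qquad\text{and}\qquad
n_m^{-1}\varphi(n_m)=\gamma(z_m).$$
The element $\varepsilon(n_m)$ satisfies the same equation as $n_0$, so
$n_0\varepsilon(n_m)^{-1}$ is fixed by $\varphi$. After multiplying $n_m$ on
the left by this element, we have $\varepsilon(n_m)=n_0$ for all $m$.
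Moreover
$$n_m^{-1}b\sigma(n_m)=\gamma(z_m)b\in(B\dot wB)(\KM(R)),$$
which means that $n_mB\in X_w(b)(R)$.

Suppose that $X_w(b)$ is a scheme. By Proposition 5, the sequence $(n_m)$ is
bounded. As $\sigma$ preserves $v$, the sequence
$(n_m^{-1}\varphi(n_m))=(\gamma(z_m))$ is bounded too. But there is a regular
function $h$ on $U^-$ such that the polynomial $h\circ\gamma$ is not
constant, and then $v(h(\gamma(z_m)))\to-\infty$. This contradiction proves
Theorem B.

\section{Proof of Theorem A}

Let $w$ and $b$ be as in Theorem A, and put $I=I(w)$. Let $C$ be the
$\sigma$-class of $w$ in $W_I$, and let $C_{\min}$ be its set of elements of
minimal length. The class $C$ is elliptic in $W_I$, and any two elements of
$C_{\min}$ are connected by a sequence of cyclic shifts
(\cite[\S 3.2]{GP}, \cite[\S 6]{GKP}, \cite[Theorem 7.5]{He}). So, by (1),
we may replace $w$ by any element of $C_{\min}$. This is the reduction used
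in \cite[\S 4]{BR} for the affineness of classical Deligne-Lusztig varieties.
We shall find a subset $J$ such that $b$ is $\sigma$-conjugate into $M_J$,
and then an element of $C_{\min}$ with a $J$-admissible expression.

\bigskip

\noindent{\bf The subset $\boldsymbol{J}$.}
By Proposition 4, we may assume that $b\in M_I(\kb)$. Its Newton point is
central in $G$, so $b$ is basic in $M_I$. Let $\mu\in X_*(T)$ represent its
Kottwitz invariant in $\pi_1(M_I)_\sigma$, and write
$$\mu=\mu_0+\sum_{s\in I}\mu_s\alpha_s^\vee,$$
with $\mu_0\in X_*(T)\otimes\QM$ fixed by $W_I$ and $\mu_s\in\QM$. Let $J$ be
the union of the $\sigma$-orbits in $I$ over which the sum of the $\mu_s$ is
not an integer. After adding coroots to $\mu$, we may assume that this sum is
zero for the other orbits.

If $c$ is a $\sigma$-Coxeter element of $W_J$, the Newton point of
$\varpi^\mu\dot c$ is then the $\sigma$-average of $\mu_0$. So
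$\varpi^\mu\dot c$ is basic in $M_I$ and has the same Kottwitz invariant as
$b$. We may therefore assume that $b\in M_J(\kb)$. By Theorem B, it remains to
prove the following.

\bigskip

\noindent{\bf Proposition 7.}
{\it Some element of $C_{\min}$ has a $J$-admissible reduced expression.}

\bigskip

\noindent{\bf Reduction to irreducible groups.}
From now on we may assume that $I=S$. Group the irreducible factors of $W$
into $\sigma$-orbits. The component of $w$ in one of these blocks is not of
Coxeter type. The letters coming from the other blocks commute with this
block and meet all the remaining $\sigma$-orbits. So we may assume that
$$W=W_1\times\sigma(W_1)\times\cdots\times\sigma^{e-1}(W_1),$$
with $W_1$ irreducible. Then $C\cap W_1$ is an elliptic $\sigma^e$-class of
$W_1$, with the same minimal length as $C$. The $\sigma$-orbits in $S$
correspond to the $\sigma^e$-orbits in $S\cap W_1$. The set $J\cap W_1$ is
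obtained by the rule above from a coweight of $W_1$, namely the sum of the
components of $\mu$, transported to $W_1$ by powers of $\sigma$. Thus we may
assume that $W$ is irreducible.

In split type $A$, the only elliptic class is the Coxeter class, so this type
does not occur. In the other types, $\mu$ is congruent modulo coroots and
central coweights to $0$ or to a minuscule coweight. The tables of
\cite{Bou}, whose numbering we follow, show that $J$ is empty or is given by
the following list.
$$\begin{array}{c|l}
\text{Type}&J\\ \hline
{}^2A_{2n-1},\ B_n&\{n\}\\
C_n&\text{the odd } i\le n\\
D_n&\{n-1,n\}\\
D_n,\ n\text{ even}&\text{the odd } i\le n-3,\text{ and one of } n-1,\ n\\
D_n,\ n\text{ odd}&\text{the odd } i\le n-2,\text{ and } n-1,\ n\\
{}^2D_n,\ n\text{ even}&\text{the odd } i\le n-3,\text{ and } n-1,\ n\\
{}^2D_n,\ n\text{ odd}&\text{the odd } i\le n-2\\
E_6&\{1,3,5,6\}\\
E_7&\{2,5,7\}
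\end{array}$$
From here on, $s_i$ denotes the simple reflection with number $i$.

\bigskip

\noindent{\bf Periodic words.}
Let $\ell$ be the length of the elements of $C_{\min}$, and let $\rho$ be the
number of $\sigma$-orbits in $S$. By hypothesis $\ell>\rho$. In the
reflection representation, $w\sigma$ is orthogonal and has no eigenvalue $1$,
so its determinant is $(-1)^{|S|}$. The determinant of $\sigma$ is
$(-1)^{|S|-\rho}$. Hence
$$\ell\equiv\rho\!\!\pmod2\qquad\text{and}\qquad\ell\ge\rho+2.
\leqno{\boldsymbol{(8)}}$$

Extend a reduced expression $t_1\cdots t_\ell$ of an element of $C_{\min}$ to
a sequence $(t_i)_{i\in\ZM}$ by the rule $t_{i+\ell}=\sigma(t_i)$. We call
this sequence a {\it word}, and we call any $\ell$ consecutive terms a
{\it window}. By minimality, each window is a reduced expression of an
element of $C_{\min}$. For $s\in S$, let $d(s)\ge1$ be the number of terms of
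a window which lie in the $\sigma$-orbit of $s$. It does not depend on the
window. A {\it gap} of $s$ is the segment between two consecutive occurrences
of $s$.

We argue by contradiction, and assume that no window of any word is
$J$-admissible. We shall use three observations.

\medskip

(i) {\it Let $s\notin J$ be fixed by $\sigma$, with $d(s)\ge2$. Then, for
each gap of $s$, there is $t\in J$ adjacent to $s$ such that the gap contains
$d(t)$ terms from the orbit of $t$.} Otherwise, the window starting with the
occurrence of $s$ that opens the gap would be admissible. We say that the
orbit of $t$ is {\it confined} to the gap. Modulo the period there are $d(s)$
gaps, and an orbit confined to one of them does not meet the others. So
$d(s)$ is at most the number of orbits in $J$ adjacent to $s$.

\medskip

(ii) {\it Let $s\notin J$ commute with all the elements of $J$, and let $e$
be the size of its orbit. Then $d(s)<\max(2,e)$.} For $e=1$, this follows
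from (i). For $e\ge2$, the letter $s$ occurs $d(s)$ times in any $e\ell$
consecutive terms, and two occurrences are never at distance exactly $\ell$.
If $d(s)\ge e$, two consecutive occurrences are therefore at distance less
than $\ell$, and a window containing both is admissible.

\medskip

(iii) {\it Let $A\subset S$ be a subdiagram of type $A$, and let $t$ be an
end node of $A$. Every element of $W_A$ has a reduced expression in which $t$
occurs at most once. It is also conjugate under $W_{A\setminus\{t\}}$ to a
product of distinct elements of $A$.} Both statements are elementary
properties of the symmetric group on $\{0,\dots,|A|\}$, with $t=(0\,1)$. For
the second, relabel $1,\dots,|A|$ so that each cycle is supported on an
interval and runs through it in increasing order.

\bigskip

\noindent{\bf Case 1: $\boldsymbol{J=\emptyset}$.}
If $\sigma^2=1$, then (ii) gives $\ell=\rho$. In type ${}^3D_4$, it gives
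$\ell\le\rho+1$. Both contradict (8).

\bigskip

\noindent{\bf Case 2: $\boldsymbol{C_n}$ with $\boldsymbol{n}$ even.}
Here $s_n\notin J$, and $d(s_n)=1$ by (i). So $C$ contains an element $s_na$,
with $a$ in the subgroup generated by $s_1,\dots,s_{n-1}$. By (iii), we can
conjugate $a$ to a product of distinct simple reflections, using an element
which commutes with $s_n$. Hence $\ell\le n$, contradicting (8).

\bigskip

\noindent{\bf Case 3: $\boldsymbol{B_n}$; $\boldsymbol{C_n}$ with
$\boldsymbol{n}$ odd; $\boldsymbol{{}^2D_n}$ with $\boldsymbol{n}$ even.}
Let $F\subset J$ be the orbit of $s_n$, and let $s\notin J$ be its unique
neighbour. Then $A=S\setminus F$ is of type $A$, is fixed pointwise by
$\sigma$, and has $s$ as an end node. Choose a word for which $d(s)$ is as
small as possible. By (i), $d(s)\le2$.

If $d(s)=2$, then $F$ is confined to one gap. The other gap, together with
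its two ends, is a reduced expression of an element of $W_A$. By (iii), it
can be rewritten with fewer letters $s$, contrary to the choice of the word.

If $d(s)=1$, then $C$ contains an element $saf$, with
$a\in W_{A\setminus\{s\}}$ and $f\in W_F$. Applying (iii) to $a$, with the
neighbour of $s$ as end node, we get $\ell\le|S|\le\rho+1$. This contradicts
(8).

\bigskip

\noindent{\bf Case 4: $\boldsymbol{{}^2A_{2n-1}}$; $\boldsymbol{{}^2D_n}$
with $\boldsymbol{n}$ odd.}
Put $s=s_{n-1}$. Put $t=s_n$ in the first type and $t=s_{n-2}$ in the second.
Then $\sigma(s)\neq s$, $\sigma(t)=t$, $s\notin J$, and $t$ is the only
neighbour of $s$ in $J$.

Every gap of $s$ contains at least $d(t)$ letters $t$. Otherwise, the window
starting at that gap would contain a letter $t$ beyond the gap, and would be
admissible. A double period contains $d(s)$ gaps of $s$ and $2d(t)$ letters
$t$. Hence $d(s)\le2$.

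Suppose that $d(s)=2$, and let $t_i=t_j=s$ be consecutive occurrences. There
are exactly $d(t)$ letters $t$ between the positions $i$ and $j$, as there
are between $i$ and $i+\ell$. So no $t$ lies between $j$ and $i+\ell$. Thus,
whether $d(s)$ is $1$ or $2$, the terms from the orbit of $s$ all lie in a
single gap of $t$, modulo the period.

In type ${}^2A_{2n-1}$, the only neighbours of $t$ are $s$ and $\sigma(s)$.
Since windows are reduced, this forces $d(t)=1$. By (ii), $d=1$ on all the
remaining orbits, and $\ell\le\rho+1$.

In type ${}^2D_n$, the reflections $s$ and $\sigma(s)$ commute with every
simple reflection other than $t$. So $C$ contains an element $fa$, with
$f\in\langle s,\sigma(s)\rangle$ and
$a\in\langle s_1,\dots,s_{n-2}\rangle$. By (iii), $\ell\le n=\rho+1$. In both
types, this contradicts (8).

\bigskip

\noindent{\bf Case 5: $\boldsymbol{D_n}$, $\boldsymbol{E_6}$ and
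$\boldsymbol{E_7}$, when the branch node is not in $\boldsymbol{J}$.}
Let $s$ be the branch node. According to the list, two of its neighbours lie
in $J$, while the third one, $t$, lies outside $J$ and commutes with $J$.
Choose a word for which $d(s)$ is as small as possible. By (i) and (ii),
$d(s)\le2$ and $d(t)=1$.

If $d(s)=2$, the two neighbours in $J$ are confined to different gaps. The
gap which does not contain $t$ then involves only one neighbour of $s$. Let
$A$ consist of $s$ and the arm of the diagram containing that neighbour. The
letters of the gap which are not in $A$ commute with $A$. So (iii) allows us
to lower $d(s)$, a contradiction.

If $d(s)=1$, then $C$ contains an element $sa_1a_2a_3$, where the $a_i$ belong
to the parabolic subgroups of the three arms. Applying (iii) to each of them,
we get $\ell\le|S|$, contradicting (8).

\bigskip

\noindent{\bf Case 6: $\boldsymbol{D_n}$ with $\boldsymbol{n}$ odd, when the
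branch node is in $\boldsymbol{J}$.}
Put $s=s_{n-3}$, $t=s_{n-2}$, $f=s_{n-1}$ and $f'=s_n$. Then $s\notin J$.
Choose a word for which $d(s)$ is as small as possible. By (i), $d(s)\le2$.
If $d(s)=2$, one gap of $s$ does not contain $t$. As $f$ and $f'$ commute
with $A=\{s_1,\dots,s_{n-3}\}$, we can again lower $d(s)$ by (iii). So
$d(s)=1$.

By (iii), $C_{\min}$ then contains an element $sax$, where $a$ is a product
of $s_1,\dots,s_{n-4}$, each taken once, and $x$ lies in the group
$\langle f,t,f'\rangle$ of type $A_3$. By (8), $\ell(x)$ is odd and at least
$5$. So $x$ is one of the three elements of length $5$ in that group:
$$ff'tff',\qquad tftf't,\qquad tf'tft.$$
The first is excluded by minimality, since conjugation by $ff'$ would shorten
$sax$. By symmetry, we may assume that $x=tf'tft$. Conjugating by $t$, which
commutes with $a$, we find in $C$ the element
$$tst\cdot a\,f'tf=sts\cdot a\,f'tf.$$
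The expression on the right has $\ell$ letters, so it is reduced. Every
element of $J$ occurs in it after the second $s$, so it is $J$-admissible.
This last contradiction proves Proposition 7, and Theorem A with it.

\bigskip

\noindent{\bf Proof of the Corollary.}
If $w$ is a $\sigma$-Coxeter element, then $X_w(b)$ is a scheme by \cite{Iv2}
and \cite{Nie}. Assume that it is not. By Proposition 4, the spaces attached
to all the elements of the $\sigma$-class of $w$ have $\FM$-points. If $w$
has minimal length, Theorem A applies.

The remaining case is due to Ivanov \cite{Iv1}, and we recall the argument.
By \cite[Theorem 3.1]{HN} and (1), we may assume that $w=sw'\sigma(s)$, with
$s\in S$ and $\ell(w)=\ell(w')+2$. After replacing $b$ by a
$\sigma$-conjugate, we have $\dot sB\in X_{w'}(b)(\FM)$. For every $z$, the
flags $y_s(z)B$ and $\dot sB$ are in relative position $s$. With the notation
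of Section 3, it follows that $y_s(z_m)B\in X_w(b)(R)$ for all $m$. By
Proposition 5, $X_w(b)$ is not a scheme.\fin

\end{document}
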